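# Bounds on the Dirac-point conductivity of graphene with random signs of the hopping integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport at the Dirac point ($E=0$) of graphene with random signs and magnitudes of the hopping integrals is studied without numerical or field-theoretical approximations. The Landauer and Kubo conductivities are expressed as second derivatives of one convex function of the hopping anisotropy. For pure sign disorder with sign-change probability $0.2\le s\le0.8$, we prove that the conductivity of wide samples, averaged over a symmetric window of uniaxial anisotropy, lies between $3.20\,e^2/h$ and $4.82\,e^2/h$. The same average for the perfect lattice is $1.36\,e^2/h$. For $s=1/2$ the geometric mean of the two principal conductivities, maximized over the anisotropy, is at least twice the ballistic value $4e^2/\pi h$. Dilute sign changes act in the opposite way near the isotropic point: they multiply the conductivity by $1-36\sqrt3\,s/\pi+o(s)$.

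## I. Introduction

Perfect graphene has the conductivity $4e^2/\pi h$ at the Dirac point [1]. Xiong and Xiong [2] studied by transfer matrices how off-diagonal (OD) disorder changes this value. With random signs of the hopping integrals they obtained a shape-independent conductivity near $4e^2/h$, about $\pi$ times larger. Gade and Wegner [3] had predicted from the sigma model that a bipartite system can conduct at the band center, but that theory does not fix the value of the conductivity. Ostrovsky *et al.* [4] and Ryu *et al.* [5] treated weak chiral disorder in the linearized Dirac theory and found no first-order correction to the ballistic value. Chalker and Bernhardt [6] related the conductivity to the density of Lyapunov exponents. Motrunich *et al.* [7] connected random hopping with dimer coverings and observed that anisotropy shifts the Lyapunov spectrum rigidly. Nayak *et al.* [8] used this shift in a numerical study of positive hoppings. Claes and Hughes [9] attributed a metallic phase of a chiral model to a fractional winding number. Random fluxes on the honeycomb lattice were simulated by Schweitzer and Markoš [10] and by Zhuang [11]. We know of no earlier proof that sign disorder raises the conductivity, and of no rigorous estimate of its value.

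In this paper we obtain such estimates for the model of Ref. [2] in the thermodynamic limit. Section III gives two-sided bounds on the Landauer conductivity, which enclose $4e^2/h$ for pure sign disorder. Section IV shows that the enhancement holds for the conductivity tensor and for samples of any aspect ratio. Section V gives the exact first-order effect of dilute sign changes, which is negative. Each statement involves either an average over a window of anisotropies or a suitably chosen anisotropy. The value at exactly zero anisotropy is not determined.

## II. Basic model and formalism

We label the sites of each sublattice by a column index $i$ and a position $j$. The Hamiltonian is $H=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix}$, with

$$
(D\psi)_{i,j}=e^{b_1}t^{(1)}_{ij}\psi_{i+1,j}+e^{b_2}t^{(2)}_{ij}\psi_{i,j}+e^{b_3}t^{(3)}_{ij}\psi_{i,j+1}. \tag{1}
$$

The $t$'s are independent. As in Ref. [2], $|t|$ is uniform on $[1-\lambda/2,1+\lambda/2]$ with $0\le\lambda<2$, and the sign is independently reversed with probability $s$. The vector $\mathbf b=(b_1,b_2,b_3)$ describes a uniform anisotropy of the hoppings. The geometry is kept fixed, with unit bond vectors $\mathbf r_\alpha$ and cell area $\mathcal A=3\sqrt3/2$. Brackets denote the disorder average, and $\ell=\langle\ln|t|\rangle$. Conductivities include spin and are given in units of $e^2/h$.

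### A. Landauer and Kubo conductivities

Take a cylinder of $L$ columns with $M\ge3$ cells each, and put $\mathbf b=(b,0,0)$. Solving $D\psi=0$ gives the transfer matrix $T_k$ from column $0$ to column $k$. It is proportional to $e^{-bk}$. Let $e^{y_1},\dots,e^{y_M}$ be the singular values of $T_L$. The Landauer formula used in Ref. [2] gives the conductance $g=\sum_j\cosh^{-2}y_j$ in units of $2e^2/h$. The sample has length $3L/2$ and width $\sqrt3M$, so its mean conductivity is $\sigma_{M,L}=\sqrt3(L/M)\langle g\rangle$.

Define

$$
f_{M,L}(b)=b+\ell+\frac1{2ML}\langle\ln\det(1+T_L^\dagger T_L)\rangle .
$$

Since $dy_j/db=-L$,

$$
f'_{M,L}=1-\frac1M\Big\langle\operatorname{Tr}\frac{T_L^\dagger T_L}{1+T_L^\dagger T_L}\Big\rangle\in[0,1],\qquad \sigma_{M,L}=2\sqrt3\,f''_{M,L}. \tag{2}
$$

At fixed $L$ these are traces of continuous functions of a bounded band matrix. By polynomial approximation they have limits as $M\to\infty$, denoted by $f_L$, $f_L'$ and $\sigma_L$.

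For the Kubo formula we put $b_\alpha=\boldsymbol\beta\cdot\mathbf r_\alpha$ with $\boldsymbol\beta\in\mathbb R^2$. Let $\tau$ be the averaged trace per cell, and let $J_\mu=\partial D/\partial\beta_\mu$. Up to a factor $i$, $J_\mu$ is the off-diagonal block of the velocity. The Kubo–Greenwood tensor at $E=0$ with level broadening $\eta$ is

$$
\sigma^\eta_{\mu\nu}=\frac{8\eta^2}{\mathcal A}\operatorname{Re}\tau\big[(DD^\dagger+\eta^2)^{-1}J_\mu(D^\dagger D+\eta^2)^{-1}J_\nu^\dagger\big].
$$

Define $F_\eta=\frac12\tau\ln(DD^\dagger+\eta^2)$, and let $\boldsymbol\beta$ vary along a complex line with coordinate $z$. Then $D$ is holomorphic in $z$, and

$$
\partial_z\partial_{\bar z}F_\eta=\tfrac12\eta^2\,\tau\big[(DD^\dagger+\eta^2)^{-1}D'(D^\dagger D+\eta^2)^{-1}D'^\dagger\big].
$$

Here we used $1-D^\dagger(DD^\dagger+\eta^2)^{-1}D=\eta^2(D^\dagger D+\eta^2)^{-1}$. The imaginary part of $\boldsymbol\beta$ is a constant vector potential and can be gauged away. Thus $F_\eta$ does not depend on $\operatorname{Im}z$, and

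$$
\sigma^\eta_{\mu\nu}=\frac4{\mathcal A}\,\frac{\partial^2F_\eta}{\partial\beta_\mu\partial\beta_\nu}. \tag{3}
$$

In particular $F_\eta$ is convex in $\boldsymbol\beta$.

As $\eta\downarrow0$, $F_\eta$ decreases to a function $F(\mathbf b)$, the logarithm of the Fuglede–Kadison determinant of $D$. Adding a constant to all $b_\alpha$ adds the same constant to $F$. Hence $F$ is convex in $\mathbf b$. By lattice symmetry it is invariant under permutations of the $b_\alpha$.

### B. Thermodynamic limit

We now prove that

$$
F(\mathbf b)\ge\ell+\max_\alpha b_\alpha,\qquad \lim_{L\to\infty}f_L(b)=F(b,0,0). \tag{4}
$$

Let $D_R$ consist of the rows of $D$ indexed by a rectangle $R$, and put

$$
\Gamma_R^\eta=\frac1{2|R|}\langle\ln\det(D_RD_R^\dagger+\eta^2)\rangle .
$$

Jensen's inequality in the eigenbasis of $D_RD_R^\dagger$ gives $\Gamma^\eta_R\ge F_\eta$. Letting $\eta\downarrow0$ gives $\Gamma_R^0\ge F$. On the other hand $\Gamma^0_R\le\Gamma_R^\eta$, and $\Gamma_R^\eta\to F_\eta$ for large rectangles by polynomial approximation. Therefore $\Gamma_R^0\to F$. This is a standard argument; see Ref. [12].

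The square submatrix of $D_R$ formed by the endpoints of the bonds of type $\alpha$ is triangular in a suitable ordering. Its diagonal entries are $e^{b_\alpha}t^{(\alpha)}$. The Cauchy–Binet formula then gives the first part of Eq. (4).

Next let $R$ be the cylinder, and write $D_R=(X\ \ Y)$, where $X$ acts on column $0$. The matrix $Y$ is triangular with diagonal $e^bt^{(1)}$, and the blocks of $-Y^{-1}X$ are $T_1,\dots,T_L$. Consequently

$$
\det(D_RD_R^\dagger)=|\det Y|^2\det\sum_{k=0}^LT_k^\dagger T_k,\qquad T_0=1. \tag{5}
$$

At fixed $L$, $D_RD_R^\dagger$ has a positive lower bound independent of $M$, for both the cylinder and the rectangle. Polynomial approximation shows that $\Gamma_R^0$ has the same limit $\Gamma_L$ in both geometries as $M\to\infty$. By the preceding argument $\Gamma_L\to F$. Equation (5) gives $f_L\le\Gamma_L$.

For the converse, take $N$ consecutive segments of length $L$, with transfer matrices $T^{(1)},\dots,T^{(N)}$. If $C\ge1$ bounds the one-step transfer matrices, then

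$$
\sum_{k=0}^{NL}T_k^\dagger T_k\le LC^{2L}\sum_{n=0}^NT_{nL}^\dagger T_{nL}.
$$

As in Eq. (5), the determinant of the last sum is the Gram determinant of the $N$ block rows $(\dots,-T^{(n)},1,\dots)$. Fischer's inequality bounds it by $\prod_n\det(1+T^{(n)}T^{(n)\dagger})$. Thus $\Gamma_{NL}\le f_L+O(1/N)$, and so $F\le f_L\le\Gamma_L$. This proves Eq. (4).

### C. Perfect lattice

For $t\equiv1$, $F=F^0$ is the Ronkin function of a linear polynomial, which has the following properties [13,14]. Suppose the numbers $e^{b_\alpha}$ are the sides of a nondegenerate triangle with opposite angles $\theta_\alpha$. Then $F^0$ is smooth and

$$
p_\alpha\equiv\partial F^0/\partial b_\alpha=\theta_\alpha/\pi .
$$

Otherwise $F^0=\max b_\alpha$.

In the triangle region $\partial\theta_1/\partial b_1=\cot\theta_2+\cot\theta_3$ and $\partial\theta_1/\partial b_2=-\cot\theta_3$, and similarly for the other indices. The identity $\sum_{\alpha<\gamma}\cot\theta_\alpha\cot\theta_\gamma=1$ shows that the ballistic tensor $\sigma^0=(4/\mathcal A)\nabla^2_{\boldsymbol\beta}F^0$ satisfies

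$$
\sqrt{\det\sigma^0}=4/\pi \tag{6}
$$

throughout this region. We also need

$$
c_0\equiv F^0(0)=\int_0^{2\pi}\frac{dk}{2\pi}\ln\max(1,|1+e^{ik}|)=0.32306\ldots
$$

and

$$
0\le F^0(\mathbf b)-\max b_\alpha\le\tfrac13e^{\min b_\alpha-\max b_\alpha}. \tag{7}
$$

To obtain the upper bound, normalize the largest $b_\alpha$ to zero and raise the middle one to zero, which can only increase $F^0$. Then integrate $p_3=(2/\pi)\arcsin(e^{b_3}/2)\le e^{b_3}/3$ from $b_3=-\infty$.

## III. Conductivity of wide samples in the presence of sign randomness

Let $\bar\sigma_L(a)=(2a)^{-1}\int_{-a}^a\sigma_L(b)\,db$. Define

$$
K=\inf_{\rho>0}\max\Big\{\langle t\rangle^2\langle t^{-1}\rangle^2(2+\rho+\rho^{-1}),\ \ 2\langle t^{-2}\rangle\big(\langle t^2\rangle+\rho\langle t\rangle^2\big)\Big\}.
$$

**Result 1.** *For all $s$ and $\lambda$, and every $a>\frac12\ln K$,*

$$
\frac2{\sqrt3\,a}\le\liminf_{L\to\infty}\bar\sigma_L(a)\le\limsup_{L\to\infty}\bar\sigma_L(a)\le\frac{\sqrt3}a. \tag{8}
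$$

*The limit exists for all but countably many $a$.*

By Eq. (2),

$$
\bar\sigma_L(a)=\frac{\sqrt3}a\,[f_L'(a)-f_L'(-a)].
$$

The upper bound follows from $0\le f_L'\le1$. The convex functions $f_L$ converge, so their derivatives converge wherever the limit is differentiable. This gives the last assertion. It remains to bound the two slopes.

At $b=-a$ we use the threefold symmetry. Averaging over permutations of $\mathbf b$ and using convexity,

$$
F(-a,0,0)\ge F(-\tfrac a3,-\tfrac a3,-\tfrac a3)=F(0)-\tfrac a3 .
$$

Convexity of $f_L$ and Eq. (4) then give

$$
\limsup_{L\to\infty}f_L'(-a)\le\frac{F(0)-F(-a,0,0)}a\le\frac13. \tag{9}
$$

At $b=a$ we use a second moment, as in the theory of directed paths with random signs [15]. Propagate a white-noise initial vector at $b=0$ and put $C_i(d)=\langle\psi_{i,j}\psi_{i,j+d}\rangle$. Then $C_0(d)=\delta_{d0}$, and independence of the bonds gives

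$$
\begin{aligned}
C_{i+1}(d)&=\langle t\rangle^2\langle t^{-1}\rangle^2\,[2C_i(d)+C_i(d+1)+C_i(d-1)],\qquad d\ne0,\\
C_{i+1}(0)&=2\langle t^{-2}\rangle\,[\langle t^2\rangle C_i(0)+\langle t\rangle^2C_i(1)].
\end{aligned}
$$

All coefficients are nonnegative. Induction with the comparison function $\rho^{|d|}$ therefore gives $C_L(0)\le K^L$. For large $M$ we have $M^{-1}\langle\operatorname{Tr}T_L^\dagger T_L\rangle=e^{-2bL}C_L(0)$. Equation (2) yields

$$
f_L'(a)\ge1-(Ke^{-2a})^L\to1. \tag{10}
$$

Equations (9) and (10) prove Result 1.

For $\lambda=0$ and $0.2\le s\le0.8$ we have $|\langle t\rangle|=|\langle t^{-1}\rangle|\le0.6$. The choice $\rho=0.073$ gives $K\le2.053<e^{0.72}$. For $s=1/2$,

$$
K=2(1+\lambda^2/12)/(1-\lambda^2/4).
$$

For the perfect lattice and $a<\ln2$, the corresponding average is

$$
\frac{2\sqrt3}{\pi a}\Big[\arccos\frac{e^{-a}}2-\arccos\frac{e^a}2\Big].
$$

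Table I evaluates these formulas.

*Table I. Averaged conductivity in units of $e^2/h$.*

| $s$ | $\lambda$ | $a$ | Lower bound | Upper bound | Perfect lattice |
|---|---|---|---|---|---|
| 0.2 to 0.8 | 0 | 0.36 | 3.20 | 4.82 | 1.36 |
| 0.5 | 0.5 | 0.39 | 2.96 | 4.45 | 1.37 |
| 0.5 | 1 | 0.54 | 2.13 | 3.21 | 1.50 |

The first row covers hopping ratios $e^b$ from $0.70$ to $1.43$. The averaging changes the ballistic value only from $1.27$ to $1.36$, while sign disorder raises the average by a factor of at least $2.3$.

## IV. Enhancement of the conductivity tensor by sign randomness

A large conductivity in one direction could be accompanied by a small one in the other. Equation (6) suggests $\sqrt{\det\sigma}$ as a measure free of this effect. To bound it we first estimate $F(0)$.

### A. Upper bound on the determinant

Put $x=\langle t\rangle^2/\langle t^2\rangle$ and

$$
\omega(x)=\begin{cases}\frac12\ln(1+2x^2),&x\le0.36,\\ c_0+\frac15\ln x,&x>0.36,\end{cases}
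\qquad
\varphi=\tfrac12\ln\langle t^2\rangle-\ell+\tfrac12[c_0+\omega(x)].
$$

We claim that

$$
f_{M,L}(0)\le\ell+\varphi+O(M^{-1}+L^{-1}),\qquad\text{and hence}\qquad F(0)\le\ell+\varphi. \tag{11}
$$

The argument extends the Godsil–Gutman identity [16], by which the mean square of a determinant with unbiased random signs counts perfect matchings.

On the cylinder, let $S$ run over the sets of $ML$ sites of the first sublattice that contain all sites with $1\le i\le L-1$. The corresponding maximal minors of $Y^{-1}D_R$ are, up to signs, all the minors of $T_L$. Therefore

$$
|\det Y|^2\det(1+T_L^\dagger T_L)=\sum_S|\det D_{R,S}|^2 .
$$

Expand each determinant in matchings of $R$ with $S$. Jensen's inequality gives

$$
e^{2MLf_{M,L}(0)}\le\langle t^2\rangle^{ML}\sum_S\sum_{\mathcal M'}\sum_{\mathcal M}x^{|\mathcal M\setminus\mathcal M'|}. \tag{12}
$$

We first count the pairs $(S,\mathcal M')$. In a matching, the bonds of types 2 and 3 form $N$ nonintersecting paths across the cylinder, for some $N$. Their transfer matrix is the $N$th exterior power of $1+U$. Here $U$ is the cyclic shift with boundary sign $(-1)^{N-1}$. Its norm is at most

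$$
\prod_k\max(1,|1+e^{ik}|)=e^{Mc_0+O(1)},
$$

where $k$ runs over the $M$ allowed momenta. Summing over the initial and final positions and over $N$, the total number of matchings satisfies $Z\le2^Me^{L(Mc_0+O(1))}$.

Now fix $\mathcal M'$. The graph is planar, so by Kasteleyn's theorem [17] the inner sum in Eq. (12) is the modulus of a determinant with suitably signed entries. Each row has one entry $\pm1$ and at most two entries $\pm x$. Hadamard's inequality bounds the sum by $(1+2x^2)^{ML/2}$.

For $x>0.36$ we interpolate by Hölder's inequality between this bound at $x=0.36$ and the bound $Z$ at $x=1$. Since

$$
\frac{c_0-\frac12\ln1.2592}{|\ln0.36|}>\frac15,
$$

the inner sum is at most $e^{ML\omega(x)+O(M+L)}$ in both cases. This proves Eq. (11).

### B. Lower bound on the tensor

**Result 2.** *Let $0<k<c_0/\varphi$. For every sufficiently small $\eta$ there is an anisotropy $\boldsymbol\beta_*$ such that, as symmetric matrices,*

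$$
\sigma^\eta(\boldsymbol\beta_*)\ge k\,\sigma^0(k\boldsymbol\beta_*).
$$

*In particular $\sqrt{\det\sigma^\eta(\boldsymbol\beta_*)}\ge4k/\pi$. The anisotropy stays bounded as $\eta\to0$:*

$$
e^{k(\min b_\alpha-\max b_\alpha)}\ge3(c_0-k\varphi)-o(1). \tag{13}
$$

We use Aleksandrov's method of touching a convex function by a comparison function [18]. Consider

$$
\Psi(\boldsymbol\beta)=F_\eta(\boldsymbol\beta)-\ell-k^{-1}F^0(k\boldsymbol\beta).
$$

Equations (4) and (7), with $F_\eta\ge F$, give

$$
\Psi\ge\max b_\alpha-k^{-1}F^0(k\boldsymbol\beta)\ge-\frac1{3k}e^{k(\min b_\alpha-\max b_\alpha)}. \tag{14}
$$

The last expression tends to zero as $|\boldsymbol\beta|\to\infty$. By Eq. (11), $\Psi(0)\le\varphi-c_0/k+o(1)$, which is negative for small $\eta$. So $\Psi$ attains a negative minimum at some $\boldsymbol\beta_*$.

Equation (14) at this point gives Eq. (13). It also shows that $F^0(k\boldsymbol\beta_*)>k\max b_\alpha$. Hence $k\boldsymbol\beta_*$ lies in the triangle region, where $F^0$ is smooth. The Hessian of $\Psi$ is nonnegative at the minimum, and Eqs. (3) and (6) complete the proof.

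For $s=1/2$ and $\lambda=0$ we have $\varphi=c_0/2$, so that

$$
\liminf_{\eta\to0}\ \sup_{\boldsymbol\beta}\sqrt{\det\sigma^\eta(\boldsymbol\beta)}\ \ge\ \frac8\pi. \tag{15}
$$

By Eq. (13), the factor $k=3/2$ is already reached with hopping ratios below $2.6$. The ratio $c_0/\varphi$ exceeds $1.47$ for $s=0.2$, $\lambda=0$, and exceeds $1.30$ for $s=1/2$, $\lambda=1$. For $\lambda=0$ it exceeds one for every $0<s<1$. For the perfect lattice it equals one, and the bound is attained.

### C. Samples of arbitrary shape

Equation (11) also removes the restriction to wide samples, at the cost of a smaller constant. Let $s=1/2$, $\lambda>0$ and $a>\frac12\ln K$. The recursion for $C_i(0)$ then closes on itself, so Eq. (10) holds for every $M$.

A real random variable with density at most $A$ satisfies, for every complex $\zeta$,

$$
\langle\ln|t-\zeta|\rangle\ge-1-\ln2A. \tag{16}
$$

This follows by concentrating the density around $\operatorname{Re}\zeta$.

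The one-step transfer matrix has a determinant of modulus $e^{-bM}|\prod t^{(2)}\pm\prod t^{(3)}|/\prod|t^{(1)}|$. Apply Eq. (16) to one factor $t^{(2)}$, and use $\det(1+T_L^\dagger T_L)\ge|\det T_L|^2$. This gives $f_{M,L}(b)\ge\ell-O(1/M)$. Convexity and Eq. (11) now give $f'_{M,L}(-a)\le\varphi/a+o(1)$. Hence, as $M,L\to\infty$ in any manner,

$$
\frac{\sqrt3}a\Big(1-\frac\varphi a\Big)-o(1)\le\frac1{2a}\int_{-a}^a\sigma_{M,L}(b)\,db\le\frac{\sqrt3}a. \tag{17}
$$

For $\lambda=0.1$ and $a=0.35$ the bounds are $2.65$ and $4.95$. The averaged conductance therefore obeys Ohm's law within a factor of two at every aspect ratio.

## V. Suppression of the conductivity by dilute sign changes

For small $s$ the window can be made narrow. Let $\chi$ be a smooth, even probability density supported in $[-1,1]$, and put $\chi_r(b)=r^{-1}\chi(b/r)$. By Eqs. (2) and (4),

$$
\sigma[r]\equiv\lim_{L\to\infty}\int\chi_r\,\sigma_L\,db=2\sqrt3\int\chi_r''(b)\,F(b,0,0)\,db. \tag{18}
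$$

Let $\sigma^0[r]=4/\pi+O(r^2)$ be its value for the perfect lattice.

**Result 3.** *For sufficiently small $r$ and $s$, and $0<\lambda\le s$,*

$$
\frac{\sigma[r]}{\sigma^0[r]}=1-\frac{36\sqrt3}\pi\,s+O\big(sr^2+s^2r^{-2}\ln^2\lambda\big). \tag{19}
$$

*For $\lambda=s$ and $r=s^{1/4}$ the error is $O(s^{3/2}\ln^2s)$.*

We will prove that

$$
F(\mathbf b)=F^0(\mathbf b)+s\sum_\alpha\ln(1-2p_\alpha)+O(s^2\ln^2\lambda), \tag{20}
$$

uniformly in a small neighborhood of $\mathbf b=0$ where all $p_\alpha\le0.36$.

This implies Eq. (19). Along $\mathbf b=(b,0,0)$ we have $p_\alpha=1/3$ and $(p_1',p_2',p_3')=(2,-1,-1)/(\sqrt3\pi)$ at $b=0$. Also $\sum_\alpha p_\alpha''=0$. The second derivative of the sum in Eq. (20) is therefore $-36\sum_\alpha p_\alpha'^2=-72/\pi^2$. That of $F^0$ is $2/(\sqrt3\pi)$. Their ratio is $-36\sqrt3/\pi$, and insertion in Eq. (18) gives the stated errors.

To prove Eq. (20), replace every hopping by $1+z(t-1)$ with complex $|z|\le6/5$. Call the resulting function $F$ by the name $u(z)$. Then $u(0)=F^0$ and $u(1)=F$.

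The function $F_\eta$ is the limit of $(2n)^{-1}\langle\ln\det(DD^\dagger+\eta^2)\rangle$ on tori of $n$ cells. Each such determinant is a sum of squared moduli of polynomials in $z$. Hence $F_\eta$ and its decreasing limit $u$ are subharmonic. We compare $u$ with

$$
h(z)=F^0+\sum_\alpha\langle\ln|1+zp_\alpha(t-1)|\rangle .
$$

This function is harmonic on the disk, because $|zp_\alpha(t-1)|<0.9$ for small $\lambda$.

### A. Upper bound

Let $G=(H_0+i\eta)^{-1}$ be the Green function of the perfect lattice. The two Dirac cones are nondegenerate in the chosen neighborhood. The Fourier integrals then give

$$
F^0_\eta-F^0=O(\eta^2\ln\eta^{-1}),\qquad G_{nn}=O(\eta\ln\eta^{-1}),\qquad\sum_{n'}|G_{nn'}|^2=O(\ln\eta^{-1}).
$$

For a bond $nn'$ of type $\alpha$ they also give $e^{b_\alpha}G_{nn'}=p_\alpha+O(\eta)$.

On a large torus, $\det(DD^\dagger+\eta^2)=|\det(H+i\eta)|$. The perturbation on a bond $e$ is a $2\times2$ matrix $v_e$ with off-diagonal entries $e^{b_\alpha}w_e$ and $e^{b_\alpha}\bar w_e$, where $w_e=z(t_e-1)$. Let $\mathcal G_{ee'}$ be the $2\times2$ block of $G$ between the endpoints of $e$ and those of $e'$. Factoring out the diagonal blocks gives

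$$
\frac{\det(H+i\eta)}{\det(H_0+i\eta)}=\det(1+Q)\prod_e\det(1+v_e\mathcal G_{ee}).
$$

Here $Q_{ee}=0$ and $Q_{ee'}=(1+v_e\mathcal G_{ee})^{-1}v_e\mathcal G_{ee'}$ for $e\ne e'$. The single-bond factors are

$$
\det(1+v_e\mathcal G_{ee})=|1+w_ep_\alpha|^2+O(\eta\ln\eta^{-1}),
$$

and are bounded away from zero.

A similarity transformation by $\operatorname{diag}|w_e|^{1/2}$ turns $Q$ into a traceless matrix $\tilde Q$ with blocks of norm at most $C|w_ew_{e'}|^{1/2}\|\mathcal G_{ee'}\|$. The $w_e$ are independent and $\langle|w_e|\rangle=O(s)$. Therefore

$$
\langle\operatorname{Tr}\tilde Q^\dagger\tilde Q\rangle\le Cns^2\ln\eta^{-1}.
$$

Apply $|1+\xi|^2\le e^{2\operatorname{Re}\xi+|\xi|^2}$ to the eigenvalues of $\tilde Q$. With Schur's inequality this gives $\ln|\det(1+\tilde Q)|\le\frac12\operatorname{Tr}\tilde Q^\dagger\tilde Q$. Taking $\eta=s^2$ and using $u\le F_\eta$, we obtain on the whole disk

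$$
u(z)\le h(z)+\delta,\qquad\delta=Cs^2\ln s^{-1}. \tag{21}
$$

### B. Lower bound

The function $W=h+\delta-u$ is nonnegative and superharmonic in $|z|<6/5$, and $W(0)=\delta$. By the Riesz decomposition [19], it is a nonnegative harmonic function plus a positive superposition of Green functions $\mathfrak g(z,\zeta)$ of the disk.

Let $I=[1-\lambda^3,1]$. The average of each term over $I$ is at most $C\ln\lambda^{-1}$ times its value at $z=0$:

- For the harmonic part, and for $|\zeta|>1.1$, this follows from Harnack's inequality.
- For $|\zeta|\le1.1$, use $\mathfrak g(0,\zeta)\ge\ln(12/11)$ and $\mathfrak g(z,\zeta)\le\ln(2.4/|z-\zeta|)$, together with Eq. (16).

Thus some $z_0\in I$ satisfies

$$
u(z_0)\ge h(z_0)-C\delta\ln\lambda^{-1}. \tag{22}
$$

It remains to pass from $z_0$ to $1$. The laws of $t$ and of $1+z_0(t-1)$ differ by $O(\lambda^2)$ in total variation. We may write them as $(1-q)\nu+q\nu_1$ and $(1-q)\nu+q\nu_2$, with $q=C\lambda^2$. All these measures are supported in $[-2,2]$, and $\nu_1$ has density at most $1/(q\lambda)$.

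As a function of one real hopping, $P=\det(DD^\dagger+\eta^2)$ is a positive polynomial of degree at most two. Factor it over its roots $\zeta$. For $|\zeta|<4$ use Eq. (16). For $|\zeta|\ge4$ use $|t-\zeta|\ge\frac13\max_{[-2,2]}|\,\cdot-\zeta|$. This gives

$$
\int\ln P\,d\nu_1\ge\ln\max_{[-2,2]}P-C\ln\lambda^{-1}\ge\int\ln P\,d\nu_2-C\ln\lambda^{-1}.
$$

Replace the laws one bond at a time on the torus. Each replacement costs at most $Cq\ln\lambda^{-1}$, uniformly in $n$ and $\eta$. Taking $n\to\infty$ and then $\eta\to0$ yields

$$
u(1)\ge u(z_0)-C\lambda^2\ln\lambda^{-1}.
$$

Finally, $h(z_0)=h(1)+O(\lambda^3)$, and

$$
h(1)=F^0+s\sum_\alpha\ln(1-2p_\alpha)+O(\lambda^2).
$$

Together with Eqs. (21) and (22), this proves Eq. (20).

A reversed bond is a strong defect on the lattice scale. The coefficient in Eq. (19) is therefore outside the scope of the weak-disorder Dirac calculations of Refs. [4,5].

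## VI. Conclusions

We have derived rigorous bounds on the Dirac-point conductivity of graphene with sign-changing OD disorder. For pure sign disorder with $0.2\le s\le0.8$, the conductivity of wide samples, averaged over the window $|b|\le0.36$, is within about 20% of the value $4e^2/h$ found numerically in Ref. [2]. For unbiased signs with weak magnitude disorder, the averaged conductance obeys Ohm's law within a factor of two at every aspect ratio. The enhancement also appears in the geometric mean of the conductivity tensor, which reaches at least $8e^2/\pi h$ for $s=1/2$ and $\lambda=0$. Dilute sign changes lower the conductivity near the isotropic point, so sign randomness alone does not guarantee an enhancement there. A bound at exactly zero anisotropy would require control of the second derivative of $F$ at a single point, and remains open.
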